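\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introrank}{Corollary~\ref{cor:rank}}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\supp}{\operatorname{supp}}

\title{Knot Concordance and Iterated Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cochran, Harvey and Leidy that the knots $J_n(K)$, built from a knot $K$ by repeatedly tying the bands of $9_{46}$, are rationally $(n)$-solvable and have no rationally $(n.5)$-solvable non-zero multiple. They require the average signature of $K$ to exceed an unspecified constant in absolute value. We need only that it is not zero. The proof uses neither the Cheeger-Gromov bound nor any formula for satellite knots, and a single linking number takes the place of the theory of higher-order Blanchfield forms.
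\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a simpler proof of the main theorem of Cochran, Harvey and Leidy's paper \cite{CHL07}. The proof also shows that the constant in that theorem may be taken to be zero.

A knot in $S^3$ is \emph{slice} if it is the boundary of a locally flat disk in $B^4$. Knots modulo slice knots form the \emph{topological concordance group} $\mathcal{C}$. Cochran, Orr and Teichner \cite{COT} filtered $\mathcal{C}$ by the subgroups
$$
\cdots\subseteq\FF_{n.5}\subseteq\FF_n\subseteq\cdots\subseteq\FF_{0.5}\subseteq\FF_0\subseteq\mathcal{C}
$$
of \textbf{$(n)$-solvable} and \textbf{$(n.5)$-solvable} knots. These notions and their rational versions are recalled in Section~\ref{sec:filtration}. We write $M_K$ for zero surgery on $K$, and $\rho_0(K)$ for the average over the unit circle of the Levine-Tristram signature function of $K$.

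The ribbon knot $9_{46}$ bounds a disk with two unknotted, untwisted bands, whose cores have Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. Set $J_0(K)=K$, and let $J_{n+1}(K)$ be the result of tying both bands, without twisting, into the knot $J_n(K)$. Levine's invariants \cite{L} vanish on $J_n(K)$ once $n\geq1$, and those of Casson and Gordon \cite{CG} vanish once $n\geq2$. Cochran, Harvey and Leidy showed that $J_n(K)$ nevertheless has infinite order, even modulo rationally $(n.5)$-solvable knots, whenever $|\rho_0(K)|$ exceeds a constant $C_n$ \cite[Theorem 4.3]{CHL07}.

We prove their theorem with $C_n=0$:

\begin{intromain}
For every knot $K$ and every $n\geq0$, the knot $J_n(K)$ is rationally $(n)$-solvable, and it is $(n)$-solvable if $\Arf(K)=0$. If $\rho_0(K)\neq0$ then no non-zero multiple of $J_n(K)$ is rationally $(n.5)$-solvable, so $J_n(K)$ has infinite order in $\mathcal{C}$.
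\end{intromain}

\textbf{Remark}: For example, $K$ may be the trefoil. To our knowledge the value $C_n=0$ is new for $n\geq 2$.

The argument of \cite{CHL07} exhibits $J_n(K)$ as the result of $2^n$ infections on a ribbon knot. It follows the infection curves through the derived series by means of Leidy's higher-order Blanchfield forms \cite{Lei}, and then applies a theorem of Cochran and Teichner \cite{CT}. The constant comes from the Cheeger-Gromov bound \cite{ChG} on the $\rho$-invariants of the ribbon knot. In \cite{CHL09} the same authors made the constant independent of $n$, and showed that if $J_2(K)$ is slice then $\rho_0(K)$ is either zero or one other number, which they could not compute. They also proved the following corollary without the Cheeger-Gromov bound, by choosing signatures rationally independent of that number. Here it comes at no extra cost.

\begin{introrank}[Cochran-Harvey-Leidy \cite{CHL09}]
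Each $\FF_n/\FF_{n.5}$ has infinite rank.
\end{introrank}

Later treatments of iterated infection, such as \cite{CHL11} and \cite{Cha}, also rely on higher-order Blanchfield forms, and also have to bound or constrain the $\rho$-invariants of the infected ribbon knots. In our proof those invariants never arise. The core of either band of $J_n(K)$, a \emph{derivative} in the language of \cite{CHL10}, is a copy of $J_{n-1}(K)$. A $2$-handle along this core and a $3$-handle give a cobordism from $M_{J_n(K)}$ to $M_{J_{n-1}(K)}$ that contributes nothing to any signature. Adding $n$ such cobordisms to a slice disk exterior, we reach $M_K$. It follows that $\rho_0(K)=0$, provided the meridian of $K$ survives in a suitable solvable quotient of the fundamental group.

Everything therefore depends on choosing the right band at each stage. In the relevant homology group, the $2$-handle along one band kills the meridian of the other band. So we must show that one of the two band meridians survives \emph{after the other has been killed}. The new idea is to carry a stronger hypothesis through the induction: \emph{no product of conjugates of the meridian is trivial}. If both choices failed to preserve this, then two geometric series, one in the meridian and one in its inverse, would have to cancel, and the hypothesis itself forbids that (Lemma~\ref{lem:series}).

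The other ingredients are due to earlier authors. The cobordism was used by Cochran, Orr and Teichner to prove Cooper's theorem on genus one slice knots \cite[Theorem 5.2]{COT2}, which is essentially the case $n=1$ of the argument above. It was developed in \cite[Section 8]{CHL10}, where second-order obstructions are obtained from it, and in \cite{CD}. These are the closest precedents for our proof. Enlarging the $4$-manifold one layer at a time is the strategy of \cite{CHL09}, and we treat connected sums as in \cite[Section 4]{COT2}. Lemma~\ref{lem:integral}, which we prove directly, is a chain-level form of the self-annihilation property in \cite[Theorem 4.4]{COT} and \cite[Lemma 3.5]{CHL07}. The idea of applying that property over the unlocalized group ring belongs to \cite{CHL07}.

\section{Higher-Order Signatures and Two Cobordisms}\label{sec:signatures}

In this section we state the facts about von Neumann $\rho$-invariants that we need, and describe the cobordisms to which they will be applied.

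A group $\G$ is \textbf{PTFA} if it has a finite normal series with torsion-free abelian quotients. Then $\La=\Q\G$ is an Ore domain \cite[Section 2]{COT}, and we write $\KK$ for its skew field of fractions. To a closed oriented $3$-manifold $M$ and a homomorphism $\phi:\pi_1(M)\to\G$ is associated a real number $\rho(M,\phi)$, which changes sign with the orientation of $M$. We use the same letter for a coefficient system and its restrictions.

\begin{prop}\label{prop:facts} Let $\G$ be a PTFA group.
\begin{itemize}
\item[(1)] If $X$ is a compact connected manifold with $H_1(X;\Q)\cong\Q$ and $\phi:\pi_1(X)\to\G$ is non-trivial, then $H_0(X;\KK)=H_1(X;\KK)=0$ \cite[Propositions 2.9 and 2.11]{COT}.
\item[(2)] Let $W$ be a compact connected oriented $4$-manifold with boundary components $M_i$, and let $\phi:\pi_1(W)\to\G$. Then $\sum_i\rho(M_i,\phi)$ is the $L^{(2)}$-signature of $W$ minus its ordinary signature. It is zero if the intersection forms on $H_2(W;\KK)$ and $H_2(W;\Q)$ are both zero \cite[Section 5]{COT}, \cite[Section 3]{Ha}.
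\item[(3)] If $\phi:\pi_1(M_K)\to\G$ has abelian image, then $\rho(M_K,\phi)$ equals $\rho_0(K)$ when $\phi$ is non-trivial and equals $0$ when $\phi$ is trivial \cite[Section 2 and Proposition 5.1]{COT2}.
\end{itemize}
\end{prop}

Call a compact connected oriented $4$-manifold $W$ \textbf{admissible} if $H_1(W;\Q)\cong\Q$ and $\p W$ is a non-empty disjoint union of zero surgeries on knots. For such a manifold the Euler characteristic tells us all we need to know about $H_2$.

\begin{lem}\label{lem:euler} If $W$ is admissible then, for every PTFA coefficient system, the cokernel of $H_2(\p W;\KK)\to H_2(W;\KK)$ has dimension $\chi(W)$. This includes the case $\G=1$, $\KK=\Q$.
\end{lem}

\begin{proof} Call the cokernel $I$, and write $h_i$ for $\dim H_i(-;\KK)$. For $W$, and for each component of $\p W$, we have $h_0=h_1$: both are $1$ if the coefficient system is trivial there, and both are $0$ otherwise, by Proposition~\ref{prop:facts}(1). The exact sequence
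\begin{multline*}
0\to I\to H_2(W,\p W)\to H_1(\p W)\to H_1(W)\\
\to H_1(W,\p W)\to H_0(\p W)\to H_0(W)\to0
\end{multline*}
and duality now give
$$
\dim I=h_2(W,\p W)-h_1(W,\p W)=h_2(W)-h_3(W)=\chi(W).
$$
\end{proof}

Our first cobordism is the usual one for a connected sum $L=L_1\#\cdots\#L_m$ \cite[Section 4]{COT2}. To a collar on $\coprod M_{L_i}$, attach $m-1$ $1$-handles joining the components and $m-1$ $2$-handles equating the meridians. The result, $C$, can be oriented so that $\p C=-M_L\sqcup\coprod M_{L_i}$. It has $\chi(C)=0$, and the inclusion of each boundary component is an isomorphism on $H_1$.

The second is taken from the proof of \cite[Theorem 5.2]{COT2}. Let $F$ be a genus one Seifert surface for a knot $L$, regarded as a disk with two bands whose cores $a,b$ meet once. Let $\alpha,\beta\subset S^3-F$ be meridians of the respective bands, oriented so that $\lk(a,\alpha)=\lk(b,\beta)=1$. Note that $\alpha$ is a meridian of the knot $a$.

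\begin{lem}\label{lem:cobordism} Suppose $a$ has self-linking zero. There is a cobordism $E_a$ with $\p E_a=-M_L\sqcup M_a$, obtained from $M_L\times[0,1]$ by attaching a $2$-handle along $a$ and then a $3$-handle, such that
\begin{itemize}
\item[(1)] $\chi(E_a)=0$, the map $\pi_1(M_L)\to\pi_1(E_a)$ is onto, and $H_1(M_L)\cong H_1(E_a)$;
\item[(2)] $\alpha\subset M_L$ is freely homotopic in $E_a$ to the meridian of $a$ in $M_a$;
\item[(3)] $\pi_1(M_a)$ maps into the commutator subgroup of $\pi_1(E_a)$.
\end{itemize}
\end{lem}

\begin{proof} Give the $2$-handle the zero framing, which is the framing induced by $F$. The new boundary is zero surgery on the link $a\cup L$. Do the surgery on $a$ first. In $M_a$, the surface $F$ cut along $a$ can be capped off by two meridian disks of the surgery torus. This gives a disk bounded by $L$ that induces the zero framing. So the surgery on $L$ merely adds a summand $S^1\times S^2$ in a neighborhood of this disk, and a $3$-handle removes that summand.

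Part (1) follows from the handle structure, since $a$ is null-homologous in $M_L$. Part (2) holds because nothing has been altered outside a small neighborhood of $F$. Part (3) follows from (2), since $\alpha$ is null-homologous in $M_L$ and normally generates $\pi_1(M_a)$.
\end{proof}

\begin{defn}\label{defn:D} The surface $F$ is \textbf{of type $9_{46}$} if, for suitable orientations,
$$
\lk(a^+,a)=\lk(b^+,b)=0,\qquad \lk(a^+,b)=2,\qquad\lk(b^+,a)=1,
$$
where the superscripts $\pm$ denote push-offs from $F$. Ignoring string orientations, let $\DD_0(K)=\{K\}$, and let $\DD_{n+1}(K)$ consist of the knots that bound a surface of type $9_{46}$ with $a,b\in\DD_n(K)$.
\end{defn}

By construction $J_n(K)\in\DD_n(K)$, and this is all we shall use about $J_n(K)$. Reflection negates linking numbers, and reversing $b$ restores them. Hence the inverse $-J_n(K)$ lies in $\DD_n(-K)$.

If $L\in\DD_n(K)$, we may pass $n$ times from a knot to either one of its two cores, and glue the corresponding cobordisms end to end. We call the resulting cobordism $S$ from $M_L$ to $M_K$ a \textbf{stack} on $L$ (a collar if $n=0$). By Lemma~\ref{lem:cobordism} and induction,
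\begin{equation}\label{eq:stack}
\chi(S)=0,\qquad H_1(M_L)\cong H_1(S),\qquad \pi_1(M_K)\text{ maps into }\pi_1(S)^{(n)},
\end{equation}
where $G^{(n)}$ denotes the $n^{th}$ derived subgroup of a group $G=G^{(0)}$.

\section{Linking Numbers and How to Choose a Band}\label{sec:linking}

By Proposition~\ref{prop:facts}(3), the far end of a stack contributes $\rho_0(K)$ only if the meridian of $K$ survives in the coefficient group. In this section we show how to build a stack for which it does.

\begin{defn}\label{defn:definite} An element $t$ of a group is \textbf{definite} if its conjugates commute with one another and no non-empty product of its conjugates is the identity.
\end{defn}

The second condition says that $t$ is neither trivial nor a generalized torsion element. In particular $t$ has infinite order. Conjugates and inverses of definite elements are definite, so base points and orientations play no role when we ask whether a meridian maps to a definite element.

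The following is the inductive step. A reader interested only in sliceness may take $V$ to be a slice disk exterior, in which case $\chi(V)=0$ and the classes $\ell_i,d_i$ below are absent.

\begin{thm}\label{thm:step} Let $W$ be an admissible $4$-manifold that contains a rational $(k)$-solution $V$ with $\chi(V)=\chi(W)$. Let $M_L$ be a component of $\p W$, where $L$ bounds a surface $F$ of type $9_{46}$ with cores $a,b$. Suppose that $\phi:\pi_1(W)\to\G$ is an epimorphism onto a PTFA group with $\G^{(k)}=1$, and that $\phi$ sends the meridian of $L$ to a definite element.

Then, for at least one $c\in\{a,b\}$, there is an epimorphism from $\pi_1(W\cup E_c)$ onto a PTFA group $\G'$ with $(\G')^{(k+1)}=1$ that sends the meridian of $c$ to a definite element.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:step}] Write $M=M_L$. The group $\phi(\pi_1(M))$ is generated by conjugates of a definite element. It is therefore abelian, and hence infinite cyclic, generated by the image $t$ of the meridian. So the induced $\G$-cover of $M$ is a union of copies of the infinite cyclic cover. We regard chains in $\G$-covers as left $\La$-modules. For a $2$-chain $\Sigma$ and a transverse $1$-cycle $y$ in the cover of $M$, put
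$$
\langle\Sigma,y\rangle=\sum_{g\in\G}(\Sigma\cdot gy)\,g.
$$
Then $\langle r\Sigma,sy\rangle=r\langle\Sigma,y\rangle\bar s$, where the bar is the involution $g\mapsto g^{-1}$. We extend this linearly to chains $\Sigma$ with coefficients in $\KK$.

We begin with a classical Seifert matrix calculation. Let $Y$ be the exterior of $L$ cut open along $F$. Fix a lift of $Y$ to the cover, and use it to lift all chains in $Y$. Orient the meridian so that $a^+=ta^-$ and $b^+=tb^-$. By Definition~\ref{defn:D}, in $H_1(Y)$ we have
\begin{equation}\label{eq:pushoffs}
a^+=2\beta,\qquad a^-=\beta,\qquad b^-=2\alpha,\qquad b^+=\alpha.
\end{equation}
Choose $2$-chains $P,Q$ in $Y$ with $\p P=a^+-2\beta$ and $\p Q=a^--\beta$. Then $\p(tQ-P)=(2-t)\beta$. Let $\alpha',\beta'$ be parallel copies of $\alpha,\beta$, unlinked from them. Linking numbers in $S^3$ show that each of $P$ and $Q$ has intersection number $1$ with $\alpha'$ and $0$ with $\beta'$. Set $u=(2-t)^{-1}\in\KK$ and $B=u(tQ-P)$. Since $u(t-1)=u-1$,
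\begin{equation}\label{eq:B}
\p B=\beta,\qquad\langle B,\alpha'\rangle=u-1,\qquad\langle B,\beta'\rangle=0.
\end{equation}
Exchanging the two bands and the two sides of $F$ replaces $t$ by $t^{-1}$. So, with $\bar u=(2-t^{-1})^{-1}$, there is likewise a chain $A$ such that
\begin{equation}\label{eq:A}
\p A=\alpha,\qquad\langle A,\beta'\rangle=\bar u-1,\qquad\langle A,\alpha'\rangle=0.
\end{equation}

We need two lemmas. The first says that cycles which bound in $W$ have a linking number without denominators.

\begin{lem}\label{lem:integral} Let $x,y$ be $1$-cycles in $M$ with coefficients in $\La$, lying over disjoint curves, whose classes in $H_1(W;\La)$ are zero. If $x=\p\Sigma$ with $\Sigma\in C_2(M;\KK)$, then $\langle\Sigma,y\rangle\in\La$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:integral}] Since $\G^{(k)}=1$, the classes $\ell_i,d_i$ of the solution $V$ (Definition~\ref{defn:solution}) define elements of $H_2(W;\La)$. Their intersection matrix has the block form $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, which is invertible over $\La$. They are therefore independent in $H_2(W;\KK)$ modulo the image of $H_2(\p W;\KK)$. There are $\chi(V)=\chi(W)$ of them, so by Lemma~\ref{lem:euler} they span this quotient.

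The Poincar\'e dual of $y$ in $\p W$ is the cocycle that equals $\langle-,y\rangle$ on $M$ and zero on the other components. Because $y$ bounds in $W$, this extends to a cocycle $\xi:C_2(W;\La)\to\La$. The duals of the $\ell_i$ and $d_i$ are represented by cocycles vanishing on $\p W$. Since the matrix above is invertible, we may subtract a $\La$-combination of these from $\xi$ to arrange that $\xi(\ell_i)=\xi(d_i)=0$ for all $i$.

Extend $\xi$ to coefficients in $\KK$. It vanishes on $H_2(\p W;\KK)$, because $H_2(M;\KK)=0$ by Proposition~\ref{prop:facts}(1) and duality. Hence it vanishes on all of $H_2(W;\KK)$. Now write $x=\p\Sigma'$ with $\Sigma'\in C_2(W;\La)$. Then $\Sigma-\Sigma'$ is a cycle, so $\langle\Sigma,y\rangle=\xi(\Sigma)=\xi(\Sigma')\in\La$.
\end{proof}

The second lemma is pure algebra. Call an element of $\La$ \textbf{positive} if it is a non-empty sum of elements of $\G$, with repetitions allowed.

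\begin{lem}\label{lem:series} If $t\in\G$ is definite, $p,q\in\La$ are positive, and $r,s\in\La$ are arbitrary, then
$$
q(2-t)^{-1}p+s(2-t^{-1})^{-1}r\notin\La.
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:series}] Suppose this element of $\KK$ equals $w\in\La$. We first move the equation to the Banach algebra $\ell^1(\G)$, in which every $2-g$, $g\in\G$, has the inverse $\sum_{i\geq0}2^{-i-1}g^i$. Let $D$ be the product of the elements $2-gtg^{-1}$ for $g\in\supp q$ and $2-gt^{-1}g^{-1}$ for $g\in\supp s$. These factors commute, and $(2-gt^{\pm1}g^{-1})g=g(2-t^{\pm1})$. So $Dq=q'(2-t)$ and $Ds=s'(2-t^{-1})$ for some $q',s'\in\La$. Since $D$ is a unit in both $\KK$ and $\ell^1(\G)$, in either ring our equation is equivalent to the equation $q'p+s'r=Dw$ in $\La$. Therefore
$$
\sum_{i\geq0}2^{-i-1}\,q\,t^i\,p\ +\ \sum_{j\geq0}2^{-j-1}\,s\,t^{-j}\,r\ =\ w\qquad\text{in }\ell^1(\G).
$$

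Fix $g\in\supp q$ and $h\in\supp p$. There is no cancellation in the first sum, so its support contains all of the distinct elements $gt^ih$, $i\geq0$. The support of $w$ is finite. Hence for every large $i$ we have
$$
g\,t^i\,h=g_1\,t^{-j}\,h_1
$$
for some $g_1\in\supp s$, $h_1\in\supp r$ and $j\geq0$. A single pair $(g_1,h_1)$ serves for infinitely many $i$, and for this pair different values of $i$ give different values of $j$. So there are two solutions $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$. Multiplying the second equation on the right by the inverse of the first, we find
$$
(gtg^{-1})^{i'-i}\,(g_1tg_1^{-1})^{j'-j}=1.
$$
This is impossible, since $t$ is definite.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:step}. Try $c=a$. Since $\phi(a)=1$, the map $\phi$ extends to $\pi_1(W\cup E_a)$. Let $N$ be the kernel of this extension, let $N_0$ be the kernel of $N\to H_1(N;\Q)$, and put $\G'=\pi_1(W\cup E_a)/N_0$. Then $N/N_0$ is a torsion-free abelian normal subgroup of $\G'$ with quotient $\G$. So $\G'$ is PTFA and $(\G')^{(k+1)}=1$. Moreover
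$$
N/N_0\hookrightarrow H_1(N;\Q)=H_1(W\cup E_a;\La)=H_1(W;\La)/\La\beta,
$$
where conjugation on the left corresponds to the action of $\G$ on the right. The last equality holds because the $2$-handle is attached along $a$, and $a^-=\beta$ by \eqref{eq:pushoffs}.

By Lemma~\ref{lem:cobordism}(2), the meridian of $a$ is conjugate to $\alpha\in N$. Its conjugates in $\G'$ therefore commute. Hence it is definite in $\G'$ unless
$$
p\alpha=r\beta\quad\text{in }H_1(W;\La)
$$
for some positive $p$ and some $r\in\La$. In the same way, the choice $c=b$ succeeds unless $q\beta=s\alpha$ in $H_1(W;\La)$ for some positive $q$ and some $s\in\La$.

Suppose both choices fail. Then Lemma~\ref{lem:integral} applies to $x=q\beta-s\alpha=\p(qB-sA)$ and $y=p\alpha'-r\beta'$. By \eqref{eq:B} and \eqref{eq:A}, it says that
$$
\langle qB-sA,\ p\alpha'-r\beta'\rangle=q(u-1)\bar p+s(\bar u-1)\bar r
$$
lies in $\La$. Thus $qu\bar p+s\bar u\bar r\in\La$. As $\bar p$ is positive, this contradicts Lemma~\ref{lem:series}.
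\end{proof}

\section{The knots $J_n(K)$}\label{sec:family}

In this section we apply Theorem~\ref{thm:step} $n$ times to obtain the main theorem.

\begin{thm}\label{thm:main} For every knot $K$ and every $n\geq0$, the knot $J_n(K)$ is rationally $(n)$-solvable, and it is $(n)$-solvable if $\Arf(K)=0$. If $\rho_0(K)\neq0$ then no non-zero multiple of $J_n(K)$ is rationally $(n.5)$-solvable, so $J_n(K)$ has infinite order in $\mathcal{C}$.
\end{thm}

\begin{cor}[Cochran-Harvey-Leidy \cite{CHL09}]\label{cor:rank} Each $\FF_n/\FF_{n.5}$ has infinite rank.
\end{cor}

Both are consequences of the following statement, in which the knots need not be satellites at all.

\begin{thm}\label{thm:relation} Let $L_i\in\DD_n(K_i)$, $1\leq i\leq m$, be oriented in any way. If $L=L_1\#\cdots\#L_m$ is rationally $(n.5)$-solvable, then there are $\epsilon_i\in\{0,1\}$ such that
$$
\rho_0(K_1)+\sum_{i=2}^m\epsilon_i\,\rho_0(K_i)=0.
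$$
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:relation} implies Theorem~\ref{thm:main} and Corollary~\ref{cor:rank}] The solvability of $J_n(K)$ is Proposition~\ref{prop:solvable}. A non-zero multiple of $J_n(K)$ is a connected sum of knots that all lie in $\DD_n(K)$, or all lie in $\DD_n(-K)$, and $\rho_0(-K)=-\rho_0(K)$. If it is rationally $(n.5)$-solvable, in particular if it is slice, then Theorem~\ref{thm:relation} gives $(1+\sum\epsilon_i)\rho_0(K)=0$. Hence $\rho_0(K)=0$.

For the corollary, \cite[Proposition 2.6]{COT2} provides infinitely many knots $K^j$ of Arf invariant zero such that the numbers $\rho_0(K^j)$ are linearly independent over $\Z$. Each $J_n(K^j)$ lies in $\FF_n$. Write a non-trivial linear combination of these as a connected sum in which each $J_n(K^j)$ occurs with only one sign. If the sum lay in $\FF_{n.5}$, Theorem~\ref{thm:relation} would give a non-trivial integral relation among the $\rho_0(K^j)$.
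\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}] Let $V$ be a rational $(n.5)$-solution for $M_L$, and let $C$ be the connected sum cobordism of Section~\ref{sec:signatures}. For each $i\geq2$ choose any stack $S_i$ on $L_i$, and put
$$
W_0=V\cup C\cup S_2\cup\dots\cup S_m.
$$
By \eqref{eq:stack} and the properties of $C$, the manifold $W_0$ is admissible, $\chi(W_0)=\chi(V)$, and the meridian of $L_1$ generates $H_1(W_0;\Q)$. This meridian is therefore definite in $\G_0=H_1(W_0)/\text{torsion}\cong\Z$, and $\G_0^{(1)}=1$.

Starting from the boundary component $M_{L_1}$, apply Theorem~\ref{thm:step} for $k=1,\dots,n$ in turn. Its hypotheses persist, because attaching $E_c$ changes neither $H_1$ nor $\chi$, and $V$ is a rational $(k)$-solution for each $k\leq n$. We obtain a stack $S_1$ on $L_1$, a PTFA group $\G$ with $\G^{(n+1)}=1$, and a homomorphism
$$
\phi:\pi_1(V\cup Z)\to\G,\qquad Z=C\cup S_1\cup\dots\cup S_m,
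$$
that is non-trivial on the meridian of $K_1$.

The manifold $Z$ is admissible and $\chi(Z)=0$. By Lemma~\ref{lem:euler}, both $H_2(Z;\KK)$ and $H_2(Z;\Q)$ come from $\p Z$, so both intersection forms are zero. By Proposition~\ref{prop:facts}(2),
$$
\rho(M_L,\phi)=\sum_{i=1}^m\rho(M_{K_i},\phi).
$$
The left side is zero by Theorem~\ref{thm:COT}, since $\phi$ is defined on $\pi_1(V)$. By \eqref{eq:stack}, $\phi$ maps each $\pi_1(M_{K_i})$ into the abelian group $\G^{(n)}$. So by Proposition~\ref{prop:facts}(3) the $i^{th}$ term on the right is $\rho_0(K_i)$ or $0$, and the first term is $\rho_0(K_1)$.
\end{proof}

\section{The Solvable Filtration and the Solvability of $J_n(K)$}\label{sec:filtration}

Here we record the definitions and the vanishing theorem of \cite[Sections 4 and 8]{COT}, and prove the easy half of Theorem~\ref{thm:main}. Let $V$ be a compact connected oriented topological $4$-manifold with $\p V=M_L$. Put $\pi=\pi_1(V)$, and let $\lambda_n$ be the equivariant intersection form on $H_2(V;\Q[\pi/\pi^{(n)}])$.

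\begin{defn}\label{defn:solution} $V$ is a \textbf{rational $(n)$-solution} if
\begin{itemize}
\item $H_1(M_L;\Q)\to H_1(V;\Q)$ is an isomorphism, and
\item there are classes $\ell_1,\dots,\ell_\nu,d_1,\dots,d_\nu$ in $H_2(V;\Q[\pi/\pi^{(n)}])$, where $2\nu=\dim H_2(V;\Q)$, with $\lambda_n(\ell_i,\ell_j)=0$ and $\lambda_n(\ell_i,d_j)=\delta_{ij}$.
\end{itemize}
It is a \textbf{rational $(n.5)$-solution} if moreover the $\ell_i$ lift to classes in $H_2(V;\Q[\pi/\pi^{(n+1)}])$ on whose span $\lambda_{n+1}$ vanishes. The word ``rational'' is dropped if $V$ is spin, these conditions hold over $\Z$, and the self-intersection form also vanishes on the $\ell_i$ (respectively, on their lifts). The knot $L$ is (rationally) $(h)$-solvable if $M_L$ bounds a (rational) $(h)$-solution.
\end{defn}

\begin{rem}\label{rem:solution} A rational $(n)$-solution has $H_3(V;\Q)\cong H^1(V,\p V;\Q)=0$, so $\chi(V)=2\nu$. It is a rational $(k)$-solution for every $k\leq n$. A slice disk exterior is a solution of every height, with $\nu=0$. In the statement of \cite[Definition 6.2]{CHL07} the heights $n$ and $n+1$ are transposed; the notion used there is the one above, from \cite{COT}.
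\end{rem}

\begin{thm}[Cochran-Orr-Teichner {\cite[Theorem 4.2]{COT}}]\label{thm:COT} Let $V$ be a rational $(n.5)$-solution for $M_L$, and let $\phi:\pi_1(V)\to\G$ be a homomorphism to a PTFA group with $\G^{(n+1)}=1$. Then $\rho(M_L,\phi)=0$.
\end{thm}

The last result is well known (compare \cite[Theorem 8.9]{COT} and \cite[Proposition 3.1]{COT2}). A stack gives a quick proof.

\begin{prop}\label{prop:solvable} Every $L\in\DD_n(K)$ is rationally $(n)$-solvable, and is $(n)$-solvable if $\Arf(K)=0$.
\end{prop}

\begin{proof} We first choose a $4$-manifold $X_0$ bounded by $M_K$ such that $\pi_1(X_0)\cong\Z$ is generated by the meridian, and $H_2(X_0)$ has a basis $\{\ell_i,d_i\}$ with $\ell_i\cdot\ell_j=0$ and $\ell_i\cdot d_j=\delta_{ij}$. If $\Arf(K)=0$ there is such an $X_0$ that is spin \cite[Section 2]{COT2}. In general, $M_K$ bounds over $S^1$ because $\Omega_3(S^1)=0$, and surgery on circles makes the fundamental group $\Z$. The intersection form is then unimodular. After connected sum with copies of $\pm\mathbb{CP}^2$ it becomes $\nu\langle1\rangle\oplus\nu\langle-1\rangle$, which has such a basis.

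Let $S$ be a stack on $L$, and let $X=X_0\cup_{M_K}(-S)$, so that $\p X=M_L$. By \eqref{eq:stack}, $H_1(M_L)\cong H_1(S)\cong H_1(X)$ and $\chi(X)=\chi(X_0)$. Hence $H_1(X,\p X)=0$, and $H_2(X)\cong H^2(X,\p X)$ is free of the same rank as $H_2(X_0)$. Since the form on $H_2(X_0)$ is unimodular, $H_2(X_0)\to H_2(X)$ is an isomorphism.

Again by \eqref{eq:stack}, $\pi_1(X_0)$ maps into $\pi_1(X)^{(n)}$. So $X_0$ lifts to the corresponding cover of $X$, and the equivariant intersection numbers of the lifted classes $\ell_i,d_i$ are their ordinary intersection numbers. Thus $X$ is a rational $(n)$-solution, and the conditions even hold over $\Z$. If $X_0$ is spin then $X$ has an even intersection form and torsion-free $H_1$, so $X$ is spin. The self-intersection of $\ell_i$, computed in the lift of $X_0$, is then $\frac12\,\ell_i\cdot\ell_i=0$. So $X$ is an $(n)$-solution.
\end{proof}

\end{document}
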